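\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Weak and strong consistency of the $k$-NN rule in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $k$ nearest neighbour rule is strongly universally consistent in every separable metric space that is sigma-finite dimensional in the sense of Nagata, whenever $k\to\infty$ and $k/n\to0$. Distance ties are allowed. They may be broken by the indices, or by the randomized strategy of Devroye, Gy\"orfi, Krzy\.zak and Lugosi, for which the question was left open by Kumari and Pestov. The value of $k$ may depend on the data. More generally, in an arbitrary separable metric space, weak universal consistency implies strong universal consistency. Both kinds of consistency hold for all laws with marginal absolutely continuous with respect to $\mu$ if and only if the averages of each $\mu$-integrable function over balls of equal mass converge to it in measure. The proof rests on a form of Stone's lemma that is necessary as well as sufficient. We also obtain an exponential inequality with the optimal dependence on the Nagata dimension, and the exact growth condition on $k$ for uniform tie-breaking with stored random variables.
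\end{abstract}

\maketitle

\section*{Introduction}

Stone \cite{Stone} proved that the $k$ nearest neighbour classifier in $\R^d$ is weakly universally consistent: for every law of the data, its error tends to the Bayes error in probability when $k\to\infty$ and $k/n\to0$. Collins, Kumari and Pestov \cite{CKP} extended his argument to all separable metric spaces that are sigma-finite dimensional in the sense of Nagata. C\'erou and Guyader \cite{CG} had reached the same conclusion through the differentiation theorem of Preiss \cite{Preiss83,AQ}. Pestov \cite{Pestov} has recently proved the converse for complete spaces.

Less is known about strong consistency, that is, convergence along almost every sample path. In $\R^d$ it was established by Devroye and Gy\"orfi \cite{DG} and Zhao \cite{Zhao} in the absence of distance ties. Devroye, Gy\"orfi, Krzy\.zak and Lugosi \cite{DGKL} treated arbitrary laws on $\R^d$ by means of a special randomized tie-breaking. In metric spaces with a differentiation theorem, Chaudhuri and Dasgupta \cite{CD} obtained strong consistency under the additional assumption $k/\log n\to\infty$. Without that assumption, the best results known to us are those of Kumari and Pestov \cite{KP}. They cover sigma-finite dimensional spaces when there are no ties, and spaces of Nagata dimension zero under the tie-breaking of \cite{DGKL}. The general case was left open there. The recent work of Gy\"orfi, Pestov, Walk and Weiss \cite{GPWW} goes in a different direction, that of mean squared consistency for unbounded responses without ties.

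Our main result, Theorem \ref{t:main}, settles the general case. In every separable sigma-finite dimensional space the $k$-NN rule is strongly universally consistent as soon as $k\to\infty$ and $k/n\to0$. This holds under the tie-breaking of \cite{DGKL}, and under uniform tie-breaking redrawn for each query, with error probabilities exponentially small in $n$. It also holds for the deterministic rule that prefers the smaller index, although no such exponential bound is possible for that rule. One null set serves all choices of $k$, so $k$ may be selected from the data.

The passage from weak to strong consistency turns out to need no geometry. In \emph{every} separable metric space, weak universal consistency implies strong universal consistency. The same is true within the class of laws whose marginal is absolutely continuous with respect to a given measure $\mu$. Theorem \ref{t:measure} characterizes the measures for which this class is learned: the averages of each $f\in L^1(\mu)$ over balls of mass $\alpha$ must converge to $f$ in measure as $\alpha\downarrow0$. Convergence in measure over balls of a common \emph{radius}, the hypothesis originally stated in \cite{CG}, is known to be insufficient \cite{Pestov}.

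The obstacle to the Euclidean proofs is that, in the presence of ties, one sample point may be a neighbour of disproportionately many queries, even in dimension zero \cite{CKP,KP}. We show that this phenomenon disappears after discarding a set of queries of small measure, which depends on $k/n$. Weak consistency itself forces this trimmed form of Stone's lemma, by a factorization argument in the manner of Nikishin \cite{Nikishin} and Maurey \cite{Maurey}. For the randomized strategies we can then use the method of bounded differences as in \cite{DGKL}. For ties broken by indices a further idea is needed, because the first few sample points keep a large influence forever. We sort the spheres by their mass, and show that within each class the union bound over $n$ can be avoided.

We also determine the limits of these statements. If ties are broken by uniform variables stored with the data, then strong universal consistency holds exactly when a certain series converges; for non-decreasing $k_n$ the condition is $k_n/\log\log n\to\infty$. Arbitrary tie-breaking cannot be allowed, even in dimension zero. The class of absolutely continuous marginals cannot be replaced by a single marginal. Finally, in Nagata dimension $\delta$ we prove a distribution-free inequality with exponent of order $n/(\delta+1)$, and this order is optimal.

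\section{Setting for statistical learning}

Throughout, $(\Omega,d)$ is a separable metric space, not necessarily complete, and $\mu,\nu$ are Borel probability measures on it. We write $B(x,r)$, $\bar B(x,r)$ and $S(x,r)$ for the open ball, the closed ball and the sphere.

A \emph{learning problem} is the law of a pair $(X,Y)$ with values in $\Omega\times[0,1]$. Its \emph{marginal} $\mu$ is the law of $X$, and its \emph{regression function} is $\eta(x)=\E[Y\mid X=x]$. It is a \emph{classification problem} if $Y\in\{0,1\}$. The data are independent copies $(X_i,Y_i)$, $i\ge1$, of $(X,Y)$.

Given a query $x\in\Omega$, order the indices $1,\dots,n$ by increasing distance $d(x,X_i)$, and in case of a tie by increasing \emph{priority} $p_i\in[0,1]$. Let $Z_1,Z_2,\dots$ be independent uniform variables on $[0,1]$, independent of the data and stored with them. We consider four strategies.
\begin{itemize}
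\item[(I)] \emph{Indices:} $p_i=i/n$.
\item[(U)] \emph{Uniform, stored:} $p_i=Z_i$.
\item[(R)] \emph{Uniform, redrawn:} the query carries its own sequence $\zeta=(\zeta_i)$ of independent uniform variables, and $p_i=\zeta_i$.
\item[(D)] \emph{The strategy of} \cite{DGKL}: the query carries one uniform variable $\zeta$, and smaller values of $|Z_i-\zeta|$ are preferred. Equivalently, $p_i$ is the length of $\{z\in[0,1]\colon|z-\zeta|\le|Z_i-\zeta|\}$.
\end{itemize}
The variable $\zeta$ is independent of everything else. We denote by $\E_\zeta$ and $P_\zeta$ the average over $\zeta$ alone; under (I) and (U) there is nothing to average. Under (U), (R) and (D) the priorities are independent, uniform, and independent of the data. Under (R) and (D) we have in addition
\begin{equation}\label{eq:spread}
P_\zeta(p_i\le\theta)\le2\theta\qquad\text{for every value of }Z_i.
\end{equation}
For (D), this follows from $p_i\ge|Z_i-\zeta|$.

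Let $\eta_{n,k}(x)$ be the mean of the labels of the first $k$ indices in the above order, and put
\[
J_{n,k}=\int\E_\zeta|\eta_{n,k}(x)-\eta(x)|\,d\mu(x),\qquad
J^*_m=\sup\{J_{n,k}\colon m\le k\le n/m\}.
\]
The supremum is over both $n$ and $k$, so $J_m^*$ is non-increasing in $m$.

In a classification problem, the $k$-NN classifier predicts $1$ at $x$ when $\eta_{n,k}(x)\ge1/2$. Its error, given the stored sample, exceeds the Bayes error by
\[
\int|2\eta(x)-1|\,P_\zeta\bigl(\one_{\eta_{n,k}(x)\ge1/2}\ne\one_{\eta(x)\ge1/2}\bigr)\,d\mu(x)\le2J_{n,k}.
\]
Call a sequence of integers $1\le k_n\le n$ \emph{admissible} if $k_n\to\infty$ and $k_n/n\to0$. The $k_n$-NN classifier is \emph{weakly consistent} if this excess tends to zero in probability, or equivalently in mean, and \emph{strongly consistent} if it does so almost surely. The word \emph{universally} means: for every classification problem on $\Omega$. Thus $J^*_m\to0$ almost surely implies strong consistency for all admissible sequences at once.

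Since the data are exchangeable, the law of $\eta_{n,k}(x)$ is the same under all four strategies. Weak consistency therefore does not depend on which one is used.

We will use McDiarmid's inequality \cite{McD} in the following form. If $\Phi$ is a function of $M$ independent variables, and replacing any one of them changes $\Phi$ by at most $b/M$, then
\begin{equation}\label{eq:mcd}
P(\Phi>\E\Phi+t)\le\exp(-2Mt^2/b^2),\qquad t>0.
\end{equation}

\section{Balls of equal mass}

By a \emph{weight at} $x$ we mean a function $\one_{B(x,r)}+\theta\one_{S(x,r)}$ with $r\ge0$ and $\theta\in[0,1]$. Any two weights at $x$ are pointwise comparable. Hence, for every measure $\nu$ and weights $w,w'$ at the same point,
\begin{equation}\label{eq:chain}
\int w\,d\nu<\int w'\,d\nu\quad\Longrightarrow\quad w\le w'.
\end{equation}

Fix $\mu$. For $\alpha\in(0,1)$ let
\[
r_\alpha(x)=\min\{r\ge0\colon\mu(\bar B(x,r))\ge\alpha\},
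\]
and let $B_\alpha(x)$, $\bar B_\alpha(x)$, $S_\alpha(x)$ be the two balls and the sphere of this radius around $x$. Then $\mu(B_\alpha(x))\le\alpha\le\mu(\bar B_\alpha(x))$. Define $\theta_\alpha(x)\in[0,1]$ by
\[
\mu(B_\alpha(x))+\theta_\alpha(x)\mu(S_\alpha(x))=\alpha,
\]
with $\theta_\alpha(x)=0$ if the sphere is null. Put
\[
w_\alpha(x,\cdot)=\one_{B_\alpha(x)}+\theta_\alpha(x)\one_{S_\alpha(x)},\qquad
A_\alpha f(x)=\frac1\alpha\int w_\alpha(x,y)f(y)\,d\mu(y).
\]
Thus $A_\alpha f(x)$ is the average of $f$ over the ball of mass exactly $\alpha$, the boundary sphere being counted fractionally (compare \cite{CD}). A superscript $\nu$ will indicate that $\nu$ is used in place of $\mu$.

The function $r_\alpha$ is $1$-Lipschitz, so all these objects are Borel by Fubini's theorem. The pair $(r_\alpha(x),\theta_\alpha(x))$ increases lexicographically with $\alpha$. Also $r_\alpha(x)\to0$ as $\alpha\downarrow0$ at every point of the support of $\mu$, which has full measure.

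\begin{remark}\label{r:lebesgue}
The weight $w_\alpha(x,\cdot)$ is a convex combination of the indicators of an open and a closed ball, and each of these, if non-empty, is a monotone limit of closed balls of positive radius. So if $x$ is in the support and the averages of $f$ over $\bar B(x,r)$ tend to $f(x)$ as $r\downarrow0$, then $A_\alpha f(x)\to f(x)$.
\end{remark}

Following \cite{DG,DGKL}, we replace the $k$ nearest neighbours by the sample points in a non-random neighbourhood. For $\alpha=k/n<1$ let
\[
\mathcal N(x)=\{i\le n\colon X_i\in B_\alpha(x)\}\cup\{i\le n\colon X_i\in S_\alpha(x),\ p_i\le\theta_\alpha(x)\},
\]
\[
\Delta^+(x)=\Bigl|\frac1k\sum_{i\in\mathcal N(x)}Y_i-A_\alpha\eta(x)\Bigr|.
\]
Let $\Delta^-(x)$ be the same quantity for the labels $1-Y_i$ and the regression function $1-\eta$.

\begin{lemma}\label{l:compare}
Let $\alpha=k/n<1$ and $x\in\Omega$. Under each of the four strategies,
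\[
|\eta_{n,k}(x)-A_\alpha\eta(x)|\le\max\{\Delta^+(x),\Delta^-(x)\}.
\]
Under {\rm(U), (R)} and {\rm(D)} the right-hand side has expectation at most $k^{-1/2}$. Consequently, under all four strategies,
\begin{equation}\label{eq:variance}
\E|\eta_{n,k}(x)-A_\alpha\eta(x)|\le k^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The set $\mathcal N(x)$ is an initial segment of the order on the indices. If it has at most $k$ elements, then
\[
\eta_{n,k}(x)\ge A_\alpha\eta(x)-\Delta^+(x),\qquad1-\eta_{n,k}(x)\ge1-A_\alpha\eta(x)-\Delta^-(x).
\]
If it has more, the same inequalities hold with $\le$ in place of $\ge$ and with $\Delta^\pm(x)$ added instead of subtracted. This proves the first claim.

For uniform priorities, the variables $Y_i\one_{i\in\mathcal N(x)}$ are independent with mean $\alpha A_\alpha\eta(x)$, and similarly for $1-Y_i$. Therefore
\[
\E\bigl[\Delta^+(x)^2+\Delta^-(x)^2\bigr]\le\frac n{k^2}\,\E\bigl[(Y_1^2+(1-Y_1)^2)\one_{1\in\mathcal N(x)}\bigr]\le\frac1k.\qedhere
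\]
\end{proof}

\section{Two examples}

We first rule out two natural strengthenings of the results to come. The first example shows that some restriction on the tie-breaking is needed, even for weak consistency. It lives on a Cantor space of the kind used in \cite{CKP} to exhibit persistent ties.

\begin{example}\label{ex:lex}
For every admissible $(k_n)$ there is a compact ultrametric space, hence a space of Nagata dimension zero, in which the $k_n$-NN classifier is not weakly universally consistent when ties are broken by a fixed linear order on the space.

Let $\Omega=\prod_{j\ge1}\{1,\dots,N_j\}$, with the distance $d(x,y)=2^{-\min\{j\colon x_j\ne y_j\}}$, the uniform product measure $\mu$, and the lexicographic order. Put $a_j=(N_1\cdots N_j)^{-1}$ and $a_0=1$. Given $N_1,\dots,N_{j-1}$, choose $n_j\ge j$ so large that a binomial variable with parameters $n_j$ and $4^{-j}a_{j-1}$ is at least $k_{n_j}$ with probability $\ge1-1/j$. Then choose a multiple $N_j$ of $4^j$ with $n_ja_j\le1/j$. The set $U=\bigcup_j\{y\colon y_j\le4^{-j}N_j\}$ has measure at most $1/3$. Label it $0$, and label its complement $1$.

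Fix $x$ and take $n=n_j$. With probability at least $1-2/j$, no sample point shares its first $j$ coordinates with $x$, while at least $k_n$ sample points $y$ share the first $j-1$ coordinates and satisfy $y_j\le4^{-j}N_j$. All the selected neighbours then lie in $U$. So the expected error is at least $\frac23(1-2/j)$, whereas the Bayes error is zero.
\end{example}

The second example shows that weak consistency for all regression functions, with the marginal held fixed, does not imply strong consistency. It is in the spirit of the example of Preiss \cite{Preiss79}, as presented in \cite{CKP}.

\begin{example}\label{ex:fixed}
There is a measure $\mu$ on a compact metric space with the following properties. The differentiation theorem holds almost everywhere for every bounded Borel function, and the $k_n$-NN classifier is weakly consistent for every problem with marginal $\mu$ and every admissible $(k_n)$. Yet for one such problem and one non-decreasing admissible sequence it is not strongly consistent, under any tie-breaking.

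Integers $0=m_0<m_1<\cdots$ will be chosen below. Write $j(m)=j$ if $m_j\le m<m_{j+1}$, and take a strictly decreasing sequence $(d_m)$ with $4^{-j(m)}<d_m\le2\cdot4^{-j(m)}$. On $Q=\{0,1\}^{\N}$ let $d(x,y)=d_m$, where $m$ is the length of the longest common prefix of $x\ne y$. For each $m\ge0$ and each binary word $u$ of length $m_{j(m)}$, add a point $z_{u,m}$, joined by an edge of length $d_m$ to every point of $Q$ that begins with $u$. Give the resulting set $\Omega$ the shortest path metric. Distances within $Q$ are unchanged, because two points beginning with $u$ are at distance less than $2d_m$. The space $\Omega$ is compact, and the new points are isolated.

Let $\mu$ be $a$ times the sum of the uniform product measure on $Q$ and the point masses $2^{-j(m)-m}$ at the points $z_{u,m}$, where $a$ is the normalizing constant. The point masses add up to at most $\sum_j2^{1-j}=4$, so $a\ge1/5$.

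Let $x\in Q$ and $d_m\le r<d_{m-1}$. The ball $\bar B(x,r)$ meets $Q$ in a cylinder of mass $a2^{-m}$. It contains $z_{u,m'}$ only if $m'\ge m$ and the cylinder of $u$ meets this cylinder. For each $j\ge j(m)$, such points with $j(m')=j$ have total mass at most $a2^{1-j-m}$. Thus the relative mass of the new points in the ball is at most $2^{2-j(m)}$, which tends to zero with $r$. By martingale convergence on $Q$, the differentiation theorem holds for bounded functions. Weak consistency follows from Remark \ref{r:lebesgue} and \eqref{eq:variance}.

Now take $\eta=\one_Q$. For $m\ge3$ and $j=j(m)$, let $E_m$ be the event that each of the $2^{m_j}$ points $z_{u,m}$ occurs at least $j+1$ times among the $X_i$ with $2^{m-3}<i\le2^{m-2}$. These events are independent. Put $R=(j+1)2^{m_j}$. If $2^{m-3}\ge R$, divide these indices into $R$ groups of size at least $2^{m-4}/R$, and assign $j+1$ groups to each point. This gives
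\[
P(E_m)\ge\bigl(1-\exp(-2^{-j}/(80R))\bigr)^R,
\]
a positive bound depending only on $j$ and $m_j$. So we can choose $m_{j+1}$ so large that, with probability at least $1-2^{-j}$, some $E_m$ with $j(m)=j$ occurs. Almost surely, infinitely many $E_m$ then occur.

Put $k_n=j+1$ for $2^{m_j-2}\le n<2^{m_{j+1}-2}$. Suppose that $E_m$ occurs and $n=2^{m-2}$. At least three quarters of the $2^m$ cylinders of length $m$ contain no sample point. For $x$ in such a cylinder, $\bar B(x,d_m)$ contains at least $k_n$ sample points, all labelled $0$. So the error is at least $3a/4\ge3/20$, while the Bayes error is zero.
\end{example}

\section{Stone's lemma after trimming}

The influence of a sample point situated at $y$ is governed by $\alpha^{-1}\int w_\alpha(x,y)\,d\mu(x)$. In the absence of ties this is the fixed-mass density studied in \cite{GPWW}. In $\R^d$ it is then bounded in terms of $d$ alone \cite{DG}, which is a measure-theoretic form of Stone's geometric lemma. We ask for such a bound only after some queries have been discarded.

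\begin{definition}
A measure $\mu$ has the \emph{Stone property} if for every $\ve>0$ there is $D<\infty$ such that, for each $\alpha\in(0,1)$, some Borel set $K_\alpha$ satisfies
\begin{equation}\label{eq:stone}
\mu(K_\alpha)\ge1-\ve,\qquad\int_{K_\alpha}w_\alpha(x,y)\,d\mu(x)\le D\alpha\quad\text{for $\mu$-almost all }y.
\end{equation}
\end{definition}

Note that the set $K_\alpha$ may vary with $\alpha$.

\begin{proposition}\label{p:equiv}
The following are equivalent.
\begin{enumerate}
\item For every $f\in L^1(\mu)$, $A_\alpha f\to f$ in measure as $\alpha\downarrow0$.
\item For every $\ve>0$ there is $D<\infty$ such that $\mu\{A_\alpha f>D\}\le\ve$ for all $\alpha\in(0,1)$ and all $f\ge0$ with $\int f\,d\mu\le1$.
\item The measure $\mu$ has the Stone property.
\end{enumerate}
If they fail, there are $\ve>0$, an integrable $f\ge0$ and a sequence $\alpha_l\to0$ with
\begin{equation}\label{eq:hump}
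\mu\{A_{\alpha_l}f>l\}>\ve,\qquad l=1,2,\dots
\end{equation}
\end{proposition}

\begin{proof}
$(1)\Rightarrow(2)$: If (2) fails, there are $\ve>0$, numbers $\alpha_l$ and functions $f_l\ge0$ such that $\int f_l\,d\mu\le2^{-l}$ and $\mu\{A_{\alpha_l}f_l>l\}>\ve$. As $A_{\alpha_l}f_l\le2^{-l}/\alpha_l$, we have $\alpha_l\to0$. The function $f=\sum_lf_l$ satisfies \eqref{eq:hump}, which contradicts (1).

$(2)\Rightarrow(3)$: This is a case of the factorization theorem for positive operators \cite{Nikishin,Maurey}; here is a direct proof. Take $\ve$ and $D$ as in (2) and fix $\alpha$. The operator $A_\alpha$ has a bounded kernel, so it acts on $L^2(\mu)$, with adjoint $A_\alpha^*\varphi(y)=\alpha^{-1}\int\varphi(x)w_\alpha(x,y)\,d\mu(x)$. The set
\[
\mathcal C=\Bigl\{\varphi\in L^2(\mu)\colon0\le\varphi\le1,\ \int\varphi\,d\mu\ge1-\ve\Bigr\}
\]
is convex and weakly compact. The continuous convex functional $\int(A_\alpha^*\varphi-D)_+^2\,d\mu$ therefore attains its minimum on $\mathcal C$, at some $\varphi$. Put $f=(A_\alpha^*\varphi-D)_+$.

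By (2), the indicator $\psi$ of the set $\{A_\alpha f\le D\int f\,d\mu\}$ belongs to $\mathcal C$. The derivative of the functional at $\varphi$ in the direction $\psi-\varphi$ is non-negative, whence
\[
\int fA_\alpha^*\varphi\,d\mu\le\int fA_\alpha^*\psi\,d\mu=\int\psi A_\alpha f\,d\mu\le D\int f\,d\mu.
\]
So $\int f^2\,d\mu=\int f(A_\alpha^*\varphi-D)\,d\mu\le0$, that is, $A_\alpha^*\varphi\le D$ almost everywhere. The set $K_\alpha=\{\varphi\ge1/2\}$ satisfies \eqref{eq:stone} with $2\ve$ and $2D$.

$(3)\Rightarrow(1)$: Fix $\ve$, and take $D$ and $K_\alpha$ as in \eqref{eq:stone}. For a bounded Lipschitz function $g$,
\[
\int_{K_\alpha}|A_\alpha f-f|\,d\mu\le(D+1)\|f-g\|_1+\|A_\alpha g-g\|_1.
\]
The last term tends to zero by dominated convergence, and such functions $g$ are dense in $L^1(\mu)$. So the left-hand side tends to zero. Since $\ve$ is arbitrary, (1) follows.
\end{proof}

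\begin{proposition}\label{p:heredity}
If $\mu$ has the Stone property and $\nu\ll\mu$, then so does $\nu$.
\end{proposition}

\begin{proof}
Let $\nu=g\mu$, and suppose that $\ve$, $f$, $(\alpha_l)$ satisfy \eqref{eq:hump} for $\nu$. Choose $c>0$ with $\nu\{g\le2c\}<\ve$, and put $\beta_l=\alpha_l/c$, which is less than $1$ for large $l$. If $A_{\beta_l}g(x)>c$, then $\int w_{\beta_l}(x,\cdot)\,d\nu>\alpha_l$. By \eqref{eq:chain}, $w^\nu_{\alpha_l}(x,\cdot)\le w_{\beta_l}(x,\cdot)$, and so $A^\nu_{\alpha_l}f(x)\le c^{-1}A_{\beta_l}(fg)(x)$. Now $A_{\beta_l}g\to g$ and $A_{\beta_l}(fg)\to fg$ in $\mu$-measure, hence in $\nu$-measure. It follows that
\[
\limsup_l\nu\{A^\nu_{\alpha_l}f>l\}\le\nu\{g\le2c\}<\ve,
\]
a contradiction.
\end{proof}

Stone \cite{Stone} showed that his domination condition is necessary for consistency in the mean with unbounded responses. For binary labels it is the trimmed condition that is necessary, provided that the marginal is allowed to vary.

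\begin{proposition}\label{p:necessity}
Let $(k_n)$ be non-decreasing and admissible. Suppose that the $k_n$-NN classifier is weakly consistent for every classification problem whose marginal is absolutely continuous with respect to $\mu$. Then $\mu$ has the Stone property.
\end{proposition}

\begin{proof}
Otherwise, take $\ve$, $f$, $(\alpha_l)$ as in \eqref{eq:hump}. Choose $t$ so that $V=\{f>t\}$ has measure less than $\ve/2$. By \eqref{eq:hump}, $f$ is not essentially bounded, so there is $c>0$ such that $g=cf\one_V$ has integral $3$. Since $A_\alpha g\ge c(A_\alpha f-t)$, the set
\[
F_l=\{x\notin V\colon A_{\alpha_l}g(x)>8\}
\]
has $\mu$-measure greater than $\ve/2$ for all large $l$.

Consider the problem in which the points labelled $1$ are distributed according to $\mu/4$, and those labelled $0$ according to $g\mu/4$. Its marginal is $\nu=(1+g)\mu/4$. Its regression function is $\eta=1/(1+g)$, which equals $1$ on $F_l$.

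Let $n_l$ be the largest $n$ with $k_n/n\ge\alpha_l$, and put $\gamma_l=k_{n_l}/n_l$. Then $n_l\to\infty$. As $(k_n)$ is non-decreasing,
\[
\alpha_l\le\gamma_l\le k_{n_l+1}/n_l<\alpha_l(n_l+1)/n_l\le2\alpha_l.
\]
For $x\in F_l$ we have $\int w_{\alpha_l}(x,\cdot)\,d\nu\ge\frac14\alpha_lA_{\alpha_l}g(x)>\gamma_l$. By \eqref{eq:chain}, $w^\nu_{\gamma_l}(x,\cdot)\le w_{\alpha_l}(x,\cdot)$. Since $\eta\nu=\mu/4$, we obtain
\[
A^\nu_{\gamma_l}\eta(x)\le\frac1{4\gamma_l}\int w_{\alpha_l}(x,\cdot)\,d\mu\le\frac14.
\]
By \eqref{eq:variance}, at time $n_l$ the classifier predicts $1$ at $x$ with probability at most $4k_{n_l}^{-1/2}$. As $\nu(F_l)>\ve/8$, the expected excess error is at least $(\ve/8)(1-4k_{n_l}^{-1/2})$. This does not tend to zero.
\end{proof}

\section{Distance ties}

We now show that $\eta_{n,k}$ stays close to $A_{k/n}\eta$ along almost every sample path. Only rational values of $\alpha$ will occur. We may therefore assume that the $X_i$ take their values in a Borel set of full measure on which all the relevant inequalities \eqref{eq:stone} hold.

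\subsection{Ties broken with the help of the query}

Let $\alpha=k/n<1$. For a Borel set $K$, put
\[
\Phi_K=\int_K\E_\zeta\max\{\Delta^+(x),\Delta^-(x)\}\,d\mu(x),\qquad
h_K(y)=\frac1\alpha\int_Kw_\alpha(x,y)\,d\mu(x).
\]

\begin{lemma}\label{l:influence}
Under {\rm(R)} or {\rm(D)}, $\E\Phi_K\le k^{-1/2}$. Replacing $(X_i,Y_i,Z_i)$ by $(X_i',Y_i',Z_i')$ changes $\Phi_K$ by at most $\frac2n(h_K(X_i)+h_K(X_i'))$.
\end{lemma}

\begin{proof}
The first claim is contained in Lemma \ref{l:compare}. The replacement changes $\Delta^\pm(x)$ by at most $k^{-1}(\one_{i\in\mathcal N(x)}+\one_{i\in\mathcal N'(x)})$, where $\mathcal N'(x)$ refers to the new sample. By \eqref{eq:spread}, $P_\zeta(i\in\mathcal N(x))\le2w_\alpha(x,X_i)$, and likewise for $\mathcal N'(x)$. It remains to integrate over $K$.
\end{proof}

\begin{proposition}\label{p:query}
Let $\mu$ have the Stone property, and let $\ve$ and $D$ be as in \eqref{eq:stone}. Under {\rm(R)} or {\rm(D)}, for all $k<n$,
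\[
P\Bigl(\int\E_\zeta|\eta_{n,k}-A_{k/n}\eta|\,d\mu>2\ve+k^{-1/2}\Bigr)\le\exp\Bigl(-\frac{n\ve^2}{8D^2}\Bigr).
\]
\end{proposition}

\begin{proof}
Take $K=K_{k/n}$. By Lemma \ref{l:compare} the integral is at most $\ve+\Phi_K$. Since $h_K\le D$, Lemma \ref{l:influence} allows us to apply \eqref{eq:mcd} with $b=4D$.
\end{proof}

\subsection{Ties broken by indices}

No bound of this form holds under (I). If $\mu$ is a point mass, only the first $k$ labels are ever used, and they can all be misleading with probability exponential in $k$ (compare \cite[Ch.~11]{DGL}). Such bounds are not summable over $n$ when $k$ grows slowly. However, the same few labels are responsible for many values of $n$. The next proof exploits this on all heavy spheres at once.

\begin{proposition}\label{p:index}
Let $\mu$ have the Stone property, let ties be broken by {\rm(I)}, and let $0<\ve<1$. There are $C,c>0$ such that for every $m$, with probability at least $1-Ce^{-cm}$,
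\[
\int|\eta_{n,k}-A_{k/n}\eta|\,d\mu\le12\ve+22k^{-1/2}
\]
simultaneously for all $n$ and $k$ with $m\le k\le n/4$.
\end{proposition}

\begin{proof}
Take $D$ and the sets $K_\alpha$ from \eqref{eq:stone}. By Lemma \ref{l:compare}, and the symmetry between $Y$ and $1-Y$, it suffices to bound $\int\min\{1,\Delta^+\}\,d\mu$ by $6\ve+11k^{-1/2}$. Below, $\alpha\le1/4$ is rational, and it equals $k/n$ whenever $n$ is present.

We will use the inequalities
\begin{equation}\label{eq:dominate}
\one_{B_\alpha(x)}\le w_{2\alpha}(x,\cdot),\qquad
\one_{\bar B_\alpha(x)}\le\frac{\mu(\bar B_\alpha(x))}\alpha\,w_{2\alpha}(x,\cdot).
\end{equation}
The first follows from \eqref{eq:chain}, and so does the second when $\mu(\bar B_\alpha(x))<2\alpha$. In the remaining case $r_{2\alpha}(x)=r_\alpha(x)$ and $\theta_{2\alpha}(x)\ge\alpha/\mu(\bar B_\alpha(x))$, which again gives the second inequality.

\emph{Step 1: sorting the spheres.} For $j\ge0$ and $\alpha\le2^{-j-2}$, let
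\[
H_{j,\alpha}=\{x\colon2^{-j-1}<\mu(\bar B_\alpha(x))\le2^{-j}\}.
\]
For fixed $\alpha$ these sets are disjoint. Call $x$ \emph{light} if it belongs to none of them; then $\mu(\bar B_\alpha(x))<4\alpha$.

If $x\in H_{j,\alpha}$, then $\mu(B_\alpha(x))\le\alpha<2^{-j-1}<\mu(\bar B_\alpha(x))$, so $r_\alpha(x)=r_{2^{-j-1}}(x)$. This has two consequences. First, $S_\alpha(x)$ is the sphere $S^j(x):=S_{2^{-j-1}}(x)$, which does not depend on $\alpha$. Second, $r_\beta(x)=r_\alpha(x)$ whenever $\alpha\le\beta\le2^{-j-2}$, so that
\begin{equation}\label{eq:nested}
H_{j,\alpha}\subseteq H_{j,\beta}\qquad(\alpha\le\beta\le2^{-j-2}).
\end{equation}
Moreover, for $x\in H_{j,\alpha}$ we have $\mu(S^j(x))>2^{-j-2}$, and hence
\[
n\theta_\alpha(x)\le k/\mu(S^j(x))<2^{j+2}k.
\]

For a Borel set $F$, write
\[
\Sigma_\ell(F)=\sum_{i\le\ell}\Bigl(Y_i\one_F(X_i)-\int_F\eta\,d\mu\Bigr).
\]
This is a martingale in $\ell$, and $\E\Sigma_\ell(F)^2\le\ell\mu(F)$. With $\ell(x)=\lfloor n\theta_\alpha(x)\rfloor$, the definition of $\mathcal N(x)$ gives
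\[
k\Delta^+(x)\le|\Sigma_n(B_\alpha(x))|+|\Sigma_{\ell(x)}(S_\alpha(x))|+1.
\]
Define
\begin{align*}
L_{n,k}(x)&=\frac1k\Bigl(|\Sigma_n(B_\alpha(x))|+\one_{x\text{ light}}\,|\Sigma_{\ell(x)}(S_\alpha(x))|\Bigr),\\
G_{j,k}(x)&=\min\Bigl\{1,\ \frac1k\max_{\ell\le2^{j+2}k}|\Sigma_\ell(S^j(x))|\Bigr\}.
\end{align*}
Then
\begin{equation}\label{eq:split}
\int\min\{1,\Delta^+\}\,d\mu\le\frac1k+\ve+\int_{K_{2\alpha}}L_{n,k}\,d\mu+\sum_{j\colon\alpha\le2^{-j-2}}\int_{H_{j,\alpha}}G_{j,k}\,d\mu.
\end{equation}
The point of this decomposition is that $G_{j,k}$ does not depend on $n$.

\emph{Step 2: open balls and light spheres.} Both sums in $L_{n,k}(x)$ have variance at most $k$, so $\E L_{n,k}(x)\le2k^{-1/2}$. By \eqref{eq:dominate},
\[
\one_{B_\alpha(x)}+\one_{x\text{ light}}\one_{S_\alpha(x)}\le4w_{2\alpha}(x,\cdot).
\]
By \eqref{eq:stone}, replacing one observation changes $\int_{K_{2\alpha}}L_{n,k}\,d\mu$ by at most $2\cdot8D\alpha/k=16D/n$. So \eqref{eq:mcd} yields
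\begin{equation}\label{eq:light}
\int_{K_{2\alpha}}L_{n,k}\,d\mu\le2k^{-1/2}+\ve
\end{equation}
outside an event of probability $\exp(-n\ve^2/(128D^2))$. The sum of these probabilities over $n\ge m$ and $k\le n$ is at most $C_1e^{-c_1m}$, for suitable $C_1,c_1>0$.

\emph{Step 3: finitely many sets in each class.} Put $\ve_j=2^{-j/4}\ve/7$, so that $\sum_{j\ge0}\ve_j\le\ve$. Fix $j$. Divide the rationals $\alpha\in(0,2^{-j-2}]$ into at most $1+1/\ve_j$ groups, according to the value of $\lfloor\mu(H_{j,\alpha})/\ve_j\rfloor$. By \eqref{eq:nested}, two sets $H_{j,\alpha}$ from the same group have symmetric difference of measure at most $\ve_j$.

In each non-empty group choose $\beta$ for which $\mu(H_{j,\beta}\setminus K_{2\beta})$ is within $\ve_j$ of its infimum over the group. Call $W=H_{j,\beta}\cap K_{2\beta}$ the \emph{representative} of the group. For every $\alpha$ in the group,
\begin{equation}\label{eq:rep}
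\mu(H_{j,\alpha}\setminus W)\le\mu(H_{j,\alpha}\setminus K_{2\alpha})+2\ve_j,\qquad
\mu(W)\le\mu(H_{j,\alpha})+\ve_j.
\end{equation}

\emph{Step 4: heavy spheres.} Fix $j$, $k$ and a representative $W=H_{j,\beta}\cap K_{2\beta}$, and put $M=2^{j+2}k$. For $x\in W$ we have $S^j(x)\subseteq\bar B_\beta(x)$ and $\mu(\bar B_\beta(x))\le2^{-j}$. Doob's inequality gives
\[
\E G_{j,k}(x)\le\frac2k(M2^{-j})^{1/2}=4k^{-1/2}.
\]
By \eqref{eq:dominate} and \eqref{eq:stone}, $\mu\{x\in W\colon y\in S^j(x)\}\le2^{1-j}D$ for almost all $y$. The integral $\int_WG_{j,k}\,d\mu$ depends only on the first $M$ observations, and replacing one of them changes it by at most $2^{2-j}D/k=16D/M$. So \eqref{eq:mcd} yields
\begin{equation}\label{eq:heavy}
\int_WG_{j,k}\,d\mu\le4k^{-1/2}\mu(W)+\ve_j
\end{equation}
outside an event of probability
\[
\exp\Bigl(-\frac{M\ve_j^2}{128D^2}\Bigr)=\exp(-2c_2\,2^{j/2}k)\le\exp(-c_22^{j/2})\exp(-c_2k),
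\]
where $c_2=\ve^2/(3136D^2)$. There are at most $1+7\cdot2^{j/4}/\ve$ representatives for each $j$. Hence the sum of these probabilities over all $j\ge0$, all representatives and all $k\ge m$ is at most $C_2e^{-c_2m}$.

\emph{Step 5: conclusion.} Suppose that none of the exceptional events of Steps 2 and 4 occurs, and let $m\le k\le n/4$. Since $G_{j,k}\le1$, inequalities \eqref{eq:rep} and \eqref{eq:heavy} give
\[
\int_{H_{j,\alpha}}G_{j,k}\,d\mu\le\mu(H_{j,\alpha}\setminus K_{2\alpha})+3\ve_j+4k^{-1/2}\bigl(\mu(H_{j,\alpha})+\ve_j\bigr).
\]
The sets $H_{j,\alpha}$ are disjoint, so the sum over $j$ is at most $4\ve+8k^{-1/2}$. Together with \eqref{eq:split} and \eqref{eq:light}, this gives the required bound $6\ve+11k^{-1/2}$.
\end{proof}

\subsection{Ties broken by stored variables}

Under (U), the neighbours chosen on a heavy sphere are renewed whenever $n$ grows by a large factor. Kumari and Pestov \cite[Prop.~1.2]{KP} observed that this destroys strong consistency if $k_n$ grows slowly enough. The exact condition is
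\begin{equation}\label{eq:series}
\sum_{m}e^{-c\kappa_m}<\infty\ \text{ for every }c>0,\qquad\text{where }\kappa_m=\min_{2^m\le n<2^{m+1}}k_n.
\end{equation}
For non-decreasing $(k_n)$ the terms of the series are monotone, and \eqref{eq:series} is equivalent to $k_n/\log\log n\to\infty$. This threshold is familiar from Devroye's work on pointwise convergence \cite{Devroye82}, and the proof below is a blocking argument of the same kind.

\begin{proposition}\label{p:stored}
Let $(k_n)$ be admissible, and let ties be broken by {\rm(U)}. If \eqref{eq:series} holds, then for every learning problem
\[
\int|\eta_{n,k_n}-A_{k_n/n}\eta|\,d\mu\to0\quad\text{almost surely}.
\]
If \eqref{eq:series} fails, the $k_n$-NN classifier is not strongly consistent for some problem whose marginal is a point mass.
\end{proposition}

\begin{proof}
Assume \eqref{eq:series}. Fix $x\in\Omega$ and $0<\ve<1$. Let $T(n,\alpha)$ be the sum of the $Y_i$ over those $i\le n$ for which either $X_i\in B_\alpha(x)$, or $X_i\in S_\alpha(x)$ and $Z_i\le\theta_\alpha(x)$. It is non-decreasing in both arguments, and $k\Delta^+(x)=|T(n,k/n)-\E T(n,k/n)|$.

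Divide the integers of $[2^m,2^{m+1})$ into intervals $[a,b]$ with $b\le(1+\ve)a$, whose number is bounded in terms of $\ve$. For $n\in[a,b]$ and $k\le2^{m-1}$,
\[
T(a,k/b)\le T(n,k/n)\le T(b,k/a).
\]
The expectations of the outer terms differ by at most $bk/a-ak/b\le2\ve k$, and their variances are at most $2k$. By Bernstein's inequality, each of them deviates from its mean by more than $\ve k$ with probability at most $2e^{-\ve^2k/5}$. Outside these events, $\Delta^+(x)\le3\ve$ for all $n\in[a,b]$.

Summing over the intervals and over $\kappa_m\le k\le2^{m-1}$ gives a total probability of at most $C(\ve)e^{-\ve^2\kappa_m/5}$. For large $m$ this range contains all the $k_n$ with $2^m\le n<2^{m+1}$. By the Borel--Cantelli lemma, $\Delta^+(x)\to0$ almost surely along $(n,k_n)$, and likewise $\Delta^-(x)\to0$. Lemma \ref{l:compare}, Fubini's theorem and dominated convergence finish the first part.

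Now suppose that $\sum_me^{-c\kappa_m}=\infty$ for some $c>0$. Choose $n_m\in[2^m,2^{m+1})$ with $k_{n_m}=\kappa_m$. Let $\mu$ be a point mass, and let $\eta=p<1/2$. By Stirling's formula, if $\gamma>0$ and $1/2-p$ are small enough, then for all large $k$
\[
P\bigl(\mathrm{Bin}(\lceil(1-\gamma)k\rceil,p)>k/2\bigr)\ge e^{-ck}.
\]
Choose an integer $L$ with $2^{1-L}\le\gamma/2$, and restrict $m$ to a residue class modulo $L$ along which the series still diverges.

At stage $m$, call an index \emph{new} if it lies in $(n_{m-L},n_m]$, and put $s_m=\lceil(1-\gamma)\kappa_m\rceil$. Let $E_m$ be the event that at least $s_m$ of the $\kappa_m$ neighbours at time $n_m$ are new, and that more than $\kappa_m/2$ of the first $s_m$ new neighbours are labelled $1$. Since $n_{m-L}/n_m\le\gamma/2$, the first requirement has probability at least $1/2$, by Markov's inequality. The labels are independent of the $Z_i$, so $P(E_m)\ge\frac12e^{-c\kappa_m}$ for large $m$.

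The sequential ranks $R_i=\sharp\{l\le i\colon Z_l\le Z_i\}$ are independent. The rank of $Z_i$ among $Z_1,\dots,Z_{n_m}$ is determined by $R_i,\dots,R_{n_m}$. Hence $E_m$ depends only on the pairs $(R_i,Y_i)$ with $i$ new, and the events $E_m$ are independent. Almost surely infinitely many of them occur. On $E_m$ the error is $1-p$, whereas the Bayes error is $p$.
\end{proof}

\section{Sigma-finite dimensional metric spaces}

A family of balls is \emph{disconnected} if no member contains the centre of another. A set $K\subseteq\Omega$ has \emph{Nagata dimension at most $\delta$ in $\Omega$ on the scale} $s\in(0,\infty]$ if, in every disconnected family of closed balls with centres in $K$ and radii less than $s$, no point of $\Omega$ belongs to more than $\delta+1$ members. This is one of the equivalent definitions in \cite{CKP}. The space $\Omega$ is \emph{sigma-finite dimensional} if it is a countable union of sets each of which has finite dimension in $\Omega$ on some scale. Passing to the closure does not increase the dimension \cite[Prop.~3.4]{Pestov}, so these sets may be taken closed.

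The following weak type inequality is standard (compare \cite{AQ}). We include its short proof.

\begin{lemma}\label{l:weak}
Let a Borel set $K$ have dimension at most $\delta$ in $\Omega$ on the scale $s$. For every $\mu$, every integrable $f\ge0$, every $\alpha\in(0,1)$ and $t>0$,
\[
\mu\{x\in K\colon r_\alpha(x)<s,\ A_\alpha f(x)>t\}\le\frac{\delta+1}t\int f\,d\mu.
\]
\end{lemma}

\begin{proof}
For rational $q\in(0,s)$, let $F_q$ be the set of $x\in K$ with $\int_{\bar B(x,q)}(f-t)\,d\mu>0$. As in Remark \ref{r:lebesgue}, the set in the statement is contained in $\bigcup_qF_q$. So it suffices to bound the measure of $F_{q_1}\cup\dots\cup F_{q_l}$ for $q_1>\dots>q_l$.

For $i=1,\dots,l$ in turn, take the part of $F_{q_i}$ not covered by the balls already selected. Choose in it a maximal set of points at mutual distances greater than $q_i$, and select the closed balls of radius $q_i$ around these points. The resulting family is countable, by separability. It is disconnected and covers $F_{q_1}\cup\dots\cup F_{q_l}$. The measure of this union is thus at most $\sum_Bt^{-1}\int_Bf\,d\mu\le(\delta+1)t^{-1}\int f\,d\mu$.
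\end{proof}

\begin{proposition}\label{p:nagata}
On a sigma-finite dimensional space, every $\mu$ has the Stone property.
\end{proposition}

\begin{proof}
We check condition (2) of Proposition \ref{p:equiv}. Given $\ve>0$, take finitely many closed sets, of dimensions $\delta_1,\dots,\delta_l$ on a common scale $s$, whose union has measure greater than $1-\ve/3$. Choose $\alpha_0$ with $\mu\{r_{\alpha_0}\ge s\}<\ve/3$. Let $f\ge0$ and $\int f\,d\mu\le1$. For $\alpha\le\alpha_0$, Lemma \ref{l:weak} gives
\[
\mu\{A_\alpha f>D\}\le2\ve/3+D^{-1}\sum_i(\delta_i+1).
\]
For $\alpha>\alpha_0$ we have $A_\alpha f\le1/\alpha_0$. So any sufficiently large $D$ will do.
\end{proof}

When the dimension is finite on all scales, no trimming is needed. The influence of a sample point may be unbounded, but it is exponentially integrable, by the dual form of the classical $L\log L$ inequality.

\begin{theorem}\label{t:sharp}
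Let $\Omega$ have Nagata dimension at most $\delta$ in itself on the scale $+\infty$. Under {\rm(R)} or {\rm(D)}, for every learning problem, all $1\le k<n$ and all $t>0$,
\[
P\Bigl(\int\E_\zeta|\eta_{n,k}-A_{k/n}\eta|\,d\mu>k^{-1/2}+t\Bigr)\le\exp\Bigl(-\frac{nt^2}{264(\delta+1)}\Bigr).
\]
\end{theorem}

\begin{proof}
We may assume $t\le1$. Put $D=\delta+1$, $\alpha=k/n$ and $h=h_\Omega$, so that $\int h\,d\mu=1$. Let $u\ge D$ and $U=\{h>u\}$. Then $D\mu(U)\le1$ by Markov's inequality. If $\mu(U)>0$, Lemma \ref{l:weak} gives
\[
u\mu(U)\le\int A_\alpha\one_U\,d\mu\le\int_0^1\min\Bigl\{1,\frac{D\mu(U)}\tau\Bigr\}\,d\tau=D\mu(U)\Bigl(1+\log\frac1{D\mu(U)}\Bigr).
\]
Thus $\mu\{h>u\}\le D^{-1}e^{1-u/D}$ for $u\ge D$. Using Markov's inequality for $u<D$, we obtain for every integer $p\ge2$
\[
\int h^p\,d\mu\le\int_0^Dpu^{p-2}\,du+\frac eD\int_0^\infty pu^{p-1}e^{-u/D}\,du\le4\,p!\,D^{p-1}.
\]

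Let $\xi_1,\dots,\xi_n$ be the martingale differences of $\Phi_\Omega$ for the filtration $(\mathcal F_i)$ generated by the triples $(X_i,Y_i,Z_i)$. By Lemma \ref{l:influence}, $|\xi_i|\le\frac2n(h(X_i)+\int h\,d\mu)$. Therefore
\[
\sum_{i=1}^n\E\bigl[|\xi_i|^p\mid\mathcal F_{i-1}\bigr]\le n\Bigl(\frac4n\Bigr)^p\int h^p\,d\mu\le\frac{p!}2\,vb^{p-2},\qquad v=\frac{128D}n,\quad b=\frac{4D}n.
\]
Under this moment condition, Bernstein's inequality for martingales (see \cite{dlP}) states that $P(\sum_i\xi_i>t)\le\exp(-t^2/(2v+2bt))$. Here $2v+2bt\le264D/n$. We conclude by Lemmas \ref{l:compare} and \ref{l:influence}.
\end{proof}

The Euclidean inequalities of \cite{DGKL} and \cite[Ch.~11]{DGL} have the square of Stone's cone constant in the place of $\delta+1$. The first power cannot be improved.

\begin{example}\label{ex:stars}
Take $L\ge2$ disjoint stars, each with one centre and $D=\delta+1$ leaves. A leaf is at distance $1$ from its own centre, and all other non-zero distances are $2$. If two or more balls of a disconnected family share a point, then they are centred at distinct leaves of one star. So the dimension is at most $\delta$ on the scale $+\infty$.

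Let $\mu$ be uniform. Label the leaves $1$ and the centres $0$, and let $k/n=2/(L(D+1))$ with $k\ge100$. Then $A_{k/n}\eta=1/2$ at every leaf. With probability $(1+1/D)^{-n}\ge e^{-n/D}$, no centre is sampled. In that case $\eta_{n,k}\equiv1$, and the integral in Theorem \ref{t:sharp} is at least $1/4$. So for $t=1/8$ the probability in the theorem is at least $e^{-n/(\delta+1)}$.
\end{example}

\section{From weak to strong consistency}

We can now assemble the results. We begin with a given measure on an arbitrary space.

\begin{theorem}\label{t:measure}
For a Borel probability measure $\mu$ on a separable metric space, the following are equivalent.
\begin{enumerate}
\item For some non-decreasing admissible $(k_n)$, the $k_n$-NN classifier is weakly consistent for every classification problem with marginal $\nu\ll\mu$.
\item For every $f\in L^1(\mu)$, $A_\alpha f\to f$ in measure as $\alpha\downarrow0$.
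\item The measure $\mu$ has the Stone property.
\item For every learning problem with marginal $\nu\ll\mu$, and under each of the strategies {\rm(I), (R), (D)}, we have $J_m^*\to0$ almost surely.
\end{enumerate}
If they hold, then for every such learning problem and every $\ve>0$ there are $C,c,m_0>0$ such that
\begin{align}
P(J_{n,k}>\ve)&\le e^{-cn}&&\text{for }m_0\le k\le n/m_0,\text{ under {\rm(R)} or {\rm(D)}},\label{eq:expn}\\
P(J_m^*>\ve)&\le Ce^{-cm}&&\text{for all }m\ge1,\text{ under {\rm(I)}}.\label{eq:expm}
\end{align}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(3)$ is Proposition \ref{p:necessity}, the equivalence of (2) and (3) is in Proposition \ref{p:equiv}, and $(4)\Rightarrow(1)$ is immediate.

Assume (3), and consider a problem with marginal $\nu\ll\mu$. By Proposition \ref{p:heredity}, $\nu$ has the Stone property. Since $\eta$ is bounded, Proposition \ref{p:equiv} gives $\int|A^\nu_\alpha\eta-\eta|\,d\nu\to0$ as $\alpha\downarrow0$. Now \eqref{eq:expn} follows from Proposition \ref{p:query}, and \eqref{eq:expm} from Proposition \ref{p:index}, each applied to $\nu$ with a smaller $\ve$. In the second case we increase $C$ to cover the finitely many small values of $m$.

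Under (R) or (D), for $m\ge m_0$, we have $P(J_m^*>\ve)\le\sum_{n\ge m}ne^{-cn}$. So under all three strategies $J_m^*\to0$ in probability. Being non-increasing, $J_m^*$ tends to zero almost surely.
\end{proof}

\begin{remark}
By Remark \ref{r:lebesgue}, condition (2) holds whenever $\mu$ satisfies the Lebesgue--Besicovitch differentiation theorem for all integrable functions, whatever the dimension of the space. By Example \ref{ex:fixed}, differentiation of bounded functions is not enough.
\end{remark}

Here is the promised strengthening of the main theorem of \cite{CKP}.

\begin{theorem}\label{t:main}
Let $\Omega$ be a non-empty separable metric space that is sigma-finite dimensional in the sense of Nagata. More generally, let $\Omega$ be any non-empty separable metric space in which the $k$-NN classifier is weakly universally consistent along one non-decreasing admissible sequence.
\begin{enumerate}
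\item Under each of the strategies {\rm(I), (R), (D)}, and for every learning problem, almost surely
\[
J_{n,k}\to0\qquad\text{as }k\to\infty\text{ and }k/n\to0,
\]
and the bounds \eqref{eq:expn} and \eqref{eq:expm} hold. In particular, the $k_n$-NN classifier is strongly universally consistent for every admissible $(k_n)$. This includes sequences that depend on the data and are admissible almost surely.
\item Under {\rm(U)}, the $k_n$-NN classifier with a given admissible $(k_n)$ is strongly universally consistent if and only if \eqref{eq:series} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Every measure on $\Omega$ has the Stone property, by Proposition \ref{p:nagata} under the first hypothesis and by Proposition \ref{p:necessity} under the second. So (1) follows from Theorem \ref{t:measure}. Part (2) follows from Proposition \ref{p:stored}, because $\|A_\alpha\eta-\eta\|_1\to0$ by Proposition \ref{p:equiv}.
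\end{proof}

Pestov \cite[Theorem 1.2]{Pestov} proved that in a complete separable metric space that is not sigma-finite dimensional, the $k_n$-NN classifier is not weakly universally consistent for any admissible $(k_n)$. Combined with Theorem \ref{t:main}, this gives a characterization.

\begin{corollary}
Let $\Omega$ be a complete separable metric space, let $(k_n)$ be admissible, and let ties be broken by {\rm(I), (R)} or {\rm(D)}. The $k_n$-NN classifier is strongly universally consistent in $\Omega$ if and only if $\Omega$ is sigma-finite dimensional in the sense of Nagata.
\end{corollary}

\section*{Concluding remarks}

All our results concern bounded labels. For unbounded responses, sigma-finite dimension does not ensure convergence of the mean squared error, even without ties or noise \cite{GPWW}.

In view of Example \ref{ex:lex}, it would be interesting to describe the metric spaces in which the $k$-NN classifier is universally consistent under \emph{every} tie-breaking that does not look at the labels. We do not know the answer. A natural candidate is the sigma-finite version of the strict form of Nagata's inequality, which was singled out in \cite{CKP} as the feature that makes ties harmless in $\R^d$.

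\end{document}
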